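\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\K{\mathcal K}\def\U{\mathcal U}\def\V{\mathcal V}
\def\W{\mathcal W}\def\O{\mathcal O}
\def\res{\operatorname{res}}\def\midd{\operatorname{mid}}\def\topp{\operatorname{top}}
\def\Wr{\operatorname{Wr}}\def\Te{\operatorname{Te}}

\title{College Admissions Games without\\ von Neumann--Morgenstern Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every marriage instance with strict preferences has exactly one von Neumann--Morgenstern (vNM) stable set~\cite{Wako}. The same holds for college admissions if domination is defined through blocking pairs, and the resulting \emph{legal assignments} are the stable assignments of a subinstance~\cite{EM,FZ}. Existence has remained open for the domination relation of the cooperative game itself, in which a school deviates together with its whole class. We answer this question in the negative. There is an instance with additive preferences and quotas at most two that has no vNM stable set, under either weak or strict domination. More generally, the vNM stable sets of such instances can reproduce the kernels of any digraph. We prove that deciding existence is $\Sigma_2^p$-complete when quotas are bounded by a constant $q\ge2$. For unbounded quotas and weak domination, we prove that it is NEXP-complete.
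\end{abstract}

\section{Introduction}

The college admissions model of Gale and Shapley~\cite{GS} is a cooperative game: a school and a group of students can enforce an admission decision without anybody else's consent. With responsive preferences, the core of this game is nonempty and well understood~\cite{RS}. Much less is known about the solution concept that von Neumann and Morgenstern~\cite{vNM} originally proposed. A set of outcomes is a \emph{vNM stable set} if no member dominates another member, and every outcome outside the set is dominated by a member.

Lucas~\cite{Lucas} showed that a game may have no vNM stable set. Two-sided matching has been one of the few sources of general existence theorems. Wako~\cite{Wako} proved existence and uniqueness for the marriage game, and N\'u\~nez and Rafels~\cite{NR} proved existence for the assignment game. Once a school has several seats, there are two natural meanings of domination, and we discuss them in turn.

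\smallskip\noindent\textbf{Domination by Pairs.} One can say that $M'$ dominates $M$ if $M'$ contains a blocking pair for $M$. This leads to the \emph{legal assignments} of Ehlers and Morrill~\cite{EM}. There is always exactly one legal set. Faenza and Zhang~\cite{FZ} showed that it is the set of stable assignments of the subinstance formed by the edges it uses, and they computed this subinstance in linear time.

\smallskip\noindent\textbf{Domination by Coalitions.} In the cooperative game, $M'$ dominates $M$ if some school and \emph{all} the students it has in $M'$ prefer $M'$ to $M$. The students' preference may be required to be weak or strict. Ehlers~\cite{Ehlers} showed that his characterization of vNM stable sets for marriage fails with several seats, and Wako~\cite{Wako} left the extension of his own theorem open. To our knowledge, it was not known whether a vNM stable set always exists. The next example shows that it does not under weak domination.

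\begin{example}\label{ex:small}
Indices $j\in\{1,2,3\}$ are taken modulo $3$. There are nine students and seven schools. Each school ranks classes by the sum of the values below, with ties broken by small perturbations.
\[
\begin{array}{ll@{\qquad\qquad}ll}
a_j: & T>b_j>c_{j-1} & T\ (\text{quota }3): & \text{each } y_j\mapsto5,\ \text{each } a_j\mapsto 2\\
x_j: & b_j>c_j & b_j\ (\text{quota }1): & a_j\mapsto 2,\ x_j\mapsto1\\
y_j: & c_j>T & c_j\ (\text{quota }2): & y_j\mapsto3,\ x_j\mapsto 2,\ a_{j+1}\mapsto2
\end{array}
\]
Let $M_0$ give every student his first choice. It is undominated, so it lies in every vNM stable set. It dominates exactly the assignments in which some school is worse off.

Let $M\ne M_0$ make no school worse off. If every $y_j$ were at $c_j$, then $T$ would need all the $a_j$ and each $b_j$ would need $x_j$, giving $M=M_0$. So some $y_j$ is not at $c_j$. Then $c_j$ holds $\{x_j,a_{j+1}\}$, and hence $b_j$ holds $a_j$. Any two indices compete for a student, so this happens for only one $j$. It follows that $T$ holds $\{y_j,a_{j+2}\}$ and the other schools are as in $M_0$. Call this assignment $M_j$.

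For $k\ne j$, students $x_k$ and $y_k$ have their first choice in $M_j$. So $M_k$ can dominate $M_j$ only through $b_k$ and $a_k$, and it does so exactly when $k=j+1$. A vNM stable set would therefore contain $M_j$ if and only if it does not contain $M_{j+1}$, for all three $j$. This is impossible.\hfill$\diamondsuit$
\end{example}

This argument uses a school with three seats and applies only to weak domination. Our results remove both restrictions and determine how hard the existence problem is.

\subsection{Our Contribution}

We work with four domination rules, defined in Section~\ref{sec:basics}. Students' preferences may be weak or strict, and a school may compare classes by value or through its choice function. All four coincide with domination by pairs when every quota is one.

Our starting point is the idea of~\cite{FZ} that a stable set should be described by the edges it uses. In Section~\ref{sec:core} we replace edges by coalitions, so that a vNM stable set becomes the core of a smaller game. In~\cite{FZ}, deleting an illegal edge can expose a new rotation, and these dependencies can always be resolved one at a time. We show that, with two seats per school, the dependencies can follow any digraph, including an odd cycle.

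Our first result (Theorem~\ref{thm:kernel}) is that, for each rule and each digraph, there is an instance with quotas at most two whose vNM stable sets are in bijection with the kernels of the digraph. In particular, existence and uniqueness both fail. The bound on quotas is optimal by Wako's theorem.

Our second result (Theorem~\ref{thm:sigma}) is that, for each rule and each fixed $q\ge2$, deciding existence in instances with quotas at most $q$ is $\Sigma_2^p$-complete.

Our third result (Theorem~\ref{thm:nexp}) is that the problem is NEXP-complete for unbounded quotas, under the weak domination of Example~\ref{ex:small}. Hence, unconditionally, existence has no short and efficiently checkable certificate, whereas the legal set can be described in linear time. We do not determine the complexity of the other three rules for unbounded quotas.

\subsection{Literature Review}

For marriage instances, Ehlers~\cite{Ehlers} showed that a vNM stable set is a distributive lattice, and Wako~\cite{Wako} gave a polynomial-time algorithm. Lucero Quevedo et al.~\cite{LMNO} recently gave an explicit reduced profile whose core is the stable set. Faenza and Zhang~\cite{FZ} extended Wako's algorithm to several seats for domination by pairs. Ehlers and Morrill~\cite{EM} also consider a second domination relation, and observe that it leads to different sets. Farsighted variants, and variants with other enforceability requirements, are studied in~\cite{MVV,HMV}.

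Nonexistence is known in two neighboring models. Faenza, Stein, and Wan~\cite{FSW} show that a roommates instance may have no vNM stable set, and that finding one or reporting that none exists is co-NP-hard. Karmokar and Mishra~\cite{KM} study job matching with salaries. They prove existence when the efficient matching is unique, and give a counterexample in which workers are complements. Our instances are bipartite, have no money, and have additive preferences, so their cores are always nonempty.

We borrow several techniques. The description of a stable set as the core of a subinstance is due to~\cite{Wako,FZ}, and is also used in~\cite{FSW}. Building an instance from prescribed rotations goes back to Irving and Leather~\cite{IL}. Imposing a constraint through an odd cycle of negations is standard in logic programming, where Kolaitis and Papadimitriou~\cite{KP} proved that the existence of a fixed point is NEXP-complete.

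\section{Basics}\label{sec:basics}

\subsection{The College Admissions Game}

An \emph{instance} consists of a bipartite graph on a set $A$ of \emph{students} and a set $B$ of \emph{schools}, together with the following data. Each student $a$ has a strict order $>_a$ on his neighbors, and prefers each of them to being unmatched. Each school $b$ has a quota $q_b\ge1$ and a positive value $u_b(a)$ for each neighbor $a$. We put $u_b(S)=\sum_{a\in S}u_b(a)$, and require distinct sets to have distinct values. Such preferences are strict and responsive.

Whenever we specify integer values, we tacitly add $2^{-j}$ to the value of the $j$-th neighbor of each school. This breaks all ties and preserves all strict inequalities between sets. For a school of quota one we only specify its ranking. An instance in which all quotas are one is a \emph{marriage instance}.

An \emph{assignment} $M$ is a set of edges with at most one edge at each student and at most $q_b$ edges at each school $b$. We write $M(a)$ for the school of $a$, or $\emptyset$ if there is none, and $M(b)$ for the set of students of $b$. The assignments are the individually rational outcomes of the game.

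\subsection{Domination and Stable Sets}

A \emph{coalition} is a pair $(b,S)$, where $S$ is a nonempty set of at most $q_b$ neighbors of the school $b$. An assignment $M$ \emph{uses} $(b,S)$ if $M(b)=S$. A \emph{rule} consists of one condition on the students and one on the school:
\begin{itemize}
\item \emph{weak}: $b\ge_aM(a)$ for all $a\in S$; \ or \emph{strict}: $b>_aM(a)$ for all $a\in S$.
\item \emph{value}: $u_b(S)>u_b(M(b))$; \ or \emph{choice}: $S\ne M(b)$, and $S$ consists of the $q_b$ best students of $S\cup M(b)$ (all of them, if there are fewer).
\end{itemize}
The coalition $(b,S)$ \emph{blocks} $M$ if both conditions of the rule hold. We say that $M'$ \emph{dominates} $M$ if $M'$ uses a coalition that blocks $M$.

The two value rules are the classical weak and strict domination of the game~\cite{RS}. Allowing coalitions with several schools changes nothing, since one of the schools then blocks with its own students. The choice rules are the natural versions when only the rankings of individual students are known. Note that the choice condition implies the value condition. If $q_b=1$, we identify $(b,\{a\})$ with the edge $ab$, and under every rule it blocks $M$ exactly when it is a blocking pair in the usual sense.

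Fix a rule. A set $\V$ of assignments is \emph{internally stable} if no member dominates another. It is a \emph{vNM stable set} if, in addition, every assignment outside $\V$ is dominated by a member of $\V$. The \emph{core} is the set of assignments blocked by no coalition. It is contained in every vNM stable set.

\begin{lemma}\label{lem:unique}
If $\W$ is internally stable and every assignment outside $\W$ is dominated by an assignment in the core, then $\W$ is the unique vNM stable set.
\end{lemma}
\begin{proof}
The core is contained in $\W$, so $\W$ is a vNM stable set. Any vNM stable set $\V$ contains the core, so $\V\subseteq\W$. No member of $\W$ is dominated by a member of $\V$, so $\V=\W$.
\end{proof}

\section{Stable Sets are Cores of Smaller Games}\label{sec:core}

For a set $\V$ of assignments, let $\K(\V)$ be the set of coalitions used by its members. For a set $K$ of coalitions, let $\U(K)$ be the set of assignments blocked by no coalition of $K$. Call $K$ \emph{consistent} if $K=\K(\U(K))$. The following theorem is the coalitional form of the subinstance description in~\cite{FZ}.

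\begin{theorem}\label{thm:core}
Under every rule, $\V\mapsto\K(\V)$ is a bijection from the vNM stable sets to the consistent sets, with inverse $K\mapsto\U(K)$. In particular, a vNM stable set $\V$ is the core of the game in which only the coalitions of $\K(\V)$ can form.
\end{theorem}
\begin{proof}
By definition, $\V$ is a vNM stable set if and only if $\V=\U(\K(\V))$. In that case $\K(\V)$ is consistent and determines $\V$. Conversely, if $K$ is consistent and $\V=\U(K)$, then $\K(\V)=K$, so $\V=\U(\K(\V))$.
\end{proof}

\begin{corollary}\label{cor:upper}
Under every rule, deciding whether a vNM stable set exists is in NEXP. It is in $\Sigma_2^p$ if the quotas are bounded by a constant.
\end{corollary}
\begin{proof}
In exponential time we can guess $\V$ and check the definition. With bounded quotas there are polynomially many coalitions. Guess $K$ and, for each coalition of $K$, an assignment in $\U(K)$ that uses it. Then verify, for all assignments $M$, that $M\in\U(K)$ implies that $M$ uses only coalitions of $K$.
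\end{proof}

\section{Closing Schools with Quota Two}\label{sec:closing}

We now introduce an intermediate model. A \emph{marriage instance with guards} consists of a marriage instance $J$, a simple graph $\Gamma$ on a set $Z$ of \emph{guards}, and a school $b(z)$ of $J$ for each guard $z$. A \emph{closure} is a set of schools of the form $\{b(z):z\in S\}$, where $S$ is an independent set of $\Gamma$, possibly empty.

A \emph{state} is a pair $(C,N)$, where $C$ is a closure and $N$ is a matching of $J$ that leaves the schools of $C$ empty. An edge $ab$ \emph{blocks} $(C,N)$ if $b\notin C$ and $ab$ is a blocking pair for $N$. A set $F$ of edges of $J$ is \emph{consistent} if it is the union of the matchings $N$ over all states $(C,N)$ blocked by no edge of $F$. The goal of this section is to simulate this model.

\begin{theorem}\label{thm:closing}
Fix a rule. Given a marriage instance with guards, one can construct in polynomial time an instance with quotas at most two whose vNM stable sets are in bijection with the consistent sets of edges.
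\end{theorem}

A \emph{selector} for $\Gamma$ is an instance $\Sigma$ with the following properties. Its quotas are at most two, its students include $Z$, and it has a unique vNM stable set $\W$. Moreover, the sets of guards left unmatched by the members of $\W$ are exactly the independent sets of $\Gamma$. We first construct selectors, and then attach them to $J$.

\begin{lemma}\label{lem:strict}
Under each strict rule, a selector for $\Gamma$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Create a school $s_z$ for each guard $z$ and a school $s_f$ for each edge $f$ of $\Gamma$, all of quota two. Guard $z$ ranks $s_z$ first, followed by the schools $s_f$ with $z\in f$. Each school also has two \emph{private} students $d,d'$, who have no other neighbor. It gives values $24$ and $20$ to its guards (only $24$ in the case of $s_z$), $18$ to $d$, and $17$ to $d'$. Thus any two students are worth more than any one.

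A strictly blocking coalition is disjoint from the current class. So an assignment in which all schools are full can be blocked only at some $s_f$, and only by the two neighbors that $s_f$ does not hold.

For an independent set $S$, define $W_S$ as follows. Each $s_z$ with $z\notin S$ holds $\{z,d\}$, and every other school holds $\{d,d'\}$. Every edge $f$ contains a guard who has his first choice, so $W_S$ is in the core. It leaves exactly the guards of $S$ unmatched. Conversely, if both guards of an edge $f$ are unmatched, then they block with $s_f$. So the sets of guards left unmatched in the core are exactly the independent sets.

By Lemma~\ref{lem:unique}, it remains to show that every blocked assignment is blocked by a coalition used in the core. We first show that every coalition $(b,P)$ with $|P|=2$ is used in the core. For $b=s_z$, take $W_\emptyset$, or $W_\emptyset$ with $d$ replaced by $d'$ at $s_z$, or $W_{\{z\}}$. For $b=s_f$, start from $W_\emptyset$, give $P$ to $s_f$, and give $\{d,d'\}$ to $s_z$ for each guard $z\in P$. The two neighbors of $s_f$ outside $P$ are either $d,d'$, who are worth less, or include a guard at his first choice. Since $\Gamma$ is simple, every other edge also contains a guard at his first choice. So this assignment is in the core.

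Now suppose that a coalition with one student blocks $W$ at $b$. Then $|W(b)|\le1$. If $W(b)=\emptyset$, then $(b,\{d,d'\})$ blocks $W$. Otherwise the rule is the value rule, and there are three cases. If $b$ holds a guard, then $(b,\{d,d'\})$ blocks $W$. If $b$ holds a private student and some guard strictly prefers $b$ to his assignment, then this guard blocks together with the other private student. In the remaining case $b=s_f$, $W(b)=\{d'\}$, and the coalition is $(s_f,\{d\})$. It is used by the assignment obtained from $W_\emptyset$ by removing $d'$ from $s_f$, which is in the core.
\end{proof}

Under a weak rule, an unmatched guard of this construction would block together with a student who keeps his seat. A different construction is needed, and we give it in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
Under each weak rule, a selector for $\Gamma$ can be constructed in polynomial time.
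\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
Take the disjoint union of $J$ and a selector $\Sigma$ for $\Gamma$, with vNM stable set $\W$. Add the \emph{guard edges} $zb(z)$. Guard $z$ ranks $b(z)$ last, and each school of $J$ ranks its guards above all its other neighbors.

For an assignment $M$, let $M_\Sigma$ and $M_J$ be its restrictions to $\Sigma$ and $J$. Let $C(M)$ be the set of schools of $J$ that hold a guard. A coalition of $\Sigma$ blocks $M$ if and only if it blocks $M_\Sigma$ in $\Sigma$. An edge $ab$ of $J$ blocks $M$ if and only if $b\notin C(M)$ and $ab$ is a blocking pair for $M_J$. We use two extension properties.
\begin{enumerate}
\item[(a)] Every assignment $W$ of $\Sigma$ equals $M_\Sigma$ for some $M$ that is blocked by no guard edge and no edge of $J$. Indeed, add to $W$ a stable matching~\cite{GS} of the marriage instance formed by $J$ and the guards unmatched in $W$.
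\item[(b)] Every state $(C,N)$ equals $(C(M),M_J)$ for some $M$ that has $M_\Sigma\in\W$ and is blocked by no guard edge. Indeed, choose an independent set $S$ that is mapped bijectively onto $C$, and $W\in\W$ that leaves exactly the guards of $S$ unmatched. Take $M=W\cup N\cup\{zb(z):z\in S\}$.
\end{enumerate}
Let $K$ be a set of coalitions. Split it into the set $K_\Sigma$ of coalitions of $\Sigma$, the set $K_Z$ of guard edges, and the set $K_J$ of edges of $J$. By (a), the restrictions $M_\Sigma$ with $M\in\U(K)$ are exactly the assignments of $\Sigma$ not blocked by $K_\Sigma$. So if $K$ is consistent, then $K_\Sigma$ is consistent in $\Sigma$, which means that $K_\Sigma=\K(\W)$.

Assume that $K_\Sigma=\K(\W)$. Then the coalitions of $\Sigma$ used in $\U(K)$ are exactly those of $K_\Sigma$. Every guard edge $zb(z)$ is used in $\U(K)$, as we see by applying (a) to a member of $\W$ in which $z$ is the only unmatched guard. For $M\in\U(K)$ we have $M_\Sigma\in\W$, so $C(M)$ is a closure. Together with (b), this shows that the pairs $(C(M),M_J)$ with $M\in\U(K)$ are exactly the states not blocked by $K_J$.

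Hence $K$ is consistent if and only if $K_\Sigma=\K(\W)$, $K_Z$ contains all guard edges, and $K_J$ is consistent. Theorem~\ref{thm:core} completes the proof.
\end{proof}

\section{Kernels of Digraphs as Stable Sets}\label{sec:kernel}

A \emph{kernel} of a loopless digraph is a set $U$ of vertices such that a vertex is in $U$ if and only if none of its in-neighbors is. This section proves our first result.

\begin{theorem}\label{thm:kernel}
Fix a rule. Given a loopless digraph $D$, one can construct in polynomial time an instance with quotas at most two whose vNM stable sets are in bijection with the kernels of $D$.
\end{theorem}

Isolated vertices lie in every kernel, so we assume that $D$ has none. We build a marriage instance $J_D$ with one alternating cycle per vertex. For each arc $(u,v)$, one edge of the cycle of $u$ will block the cycle of $v$.

Each arc $f=(u,v)$ has two \emph{ports}: $f^+$, which belongs to $u$, and $f^-$, which belongs to $v$. Order the ports of each vertex cyclically, and let $\nu(i)$ be the arc of the port that follows port $i$. For each arc $f$, create a student $a_f$ and a school $j_f$, called a \emph{junction}. For each port $i$, create a student $w_i$, a \emph{port school} $p_i$, and a school $g_i$, called a \emph{gate}. With $f$ denoting the arc of port $i$, the preferences are
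\[
\begin{array}{ll@{\qquad\qquad}ll}
a_f: & j_f>p_{f^+}>p_{f^-} & p_i: & a_f>w_i\\
w_i: & p_i>g_i>j_{\nu(i)} & g_i: & w_i
\end{array}
\]
and $j_f$ ranks the two students $w_{i'}$ with $\nu(i')=f$ above $a_f$.

A system of guards for $J_D$ is \emph{proper} if the following three conditions hold.
\begin{enumerate}
\item[(i)] No junction has a guard.
\item[(ii)] Every port school has a guard.
\item[(iii)] A closure that contains a gate of a vertex $v$ contains no gate of another vertex and no port school of $v$.
\end{enumerate}

For a closure $C$, let $N_C$ match each $a_f$ to $j_f$, and each $w_i$ to $p_i$ if $p_i\notin C$ and to $g_i$ otherwise. For a vertex $v$, let
\[
E_v=\{a_fp_i,\ w_ij_{\nu(i)}: i\text{ is a port of $v$ and $f$ is its arc}\}.
\]
If $C$ contains all gates of $v$, let $N_C^v$ be obtained from $N_C$ by rematching the students covered by $E_v$ along $E_v$. By (i) and (iii), $(C,N_C)$ and $(C,N_C^v)$ are states. Finally, let $F_0$ consist of all edges $a_fj_f$, $w_ip_i$, and $w_ig_i$.

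\begin{lemma}\label{lem:states}
Let the guards be proper. Every state not blocked by $F_0$ has the form $(C,N_C)$ or $(C,N_C^v)$. No edge blocks $(C,N_C)$. The edges that block $(C,N_C^v)$ are exactly the edges $a_fp_{f^+}$ such that $f$ enters $v$ and $p_{f^+}\notin C$.
\end{lemma}
\begin{proof}
Let $(C,N)$ be a state not blocked by $F_0$. Suppose that some $w_i$ is at a junction or unmatched, and let $i$ be a port of $v$ with arc $f$. Since $w_ig_i$ does not block, $g_i\in C$. By (iii), $p_i\notin C$. Since $w_ip_i$ does not block, $p_i$ holds $a_f$. Since $a_fj_f$ does not block, $j_f$ holds some $w_{i'}$ with $\nu(i')=f$. The same argument gives $g_{i'}\in C$. By (iii), $i'$ is a port of $v$, so it is the port that precedes $i$. Going around the ports of $v$, we find that $C$ contains all gates of $v$ and that $E_v\subseteq N$. By (iii), this happens for at most one $v$.

Every remaining $w_i$ is at $p_i$ or $g_i$. Hence every remaining $a_f$ is at $j_f$, as otherwise $a_fj_f$ would block. Then every remaining $w_i$ is at $p_i$ unless $p_i\in C$. This proves the first claim.

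In $N_C$, every school that a student prefers to his own is in $C$. In $N_C^v$, a student $w_i$ of $v$ prefers $p_i$, which holds a better student, and $g_i$, which is in $C$. A student $a_f$ with $f$ incident to $v$ prefers $j_f$, which holds a better student. If $f$ enters $v$, he also prefers $p_{f^+}$. This school is either in $C$ or holds the worse student $w_{f^+}$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let the guards be proper. The consistent sets of $J_D$ are in bijection with the sets $U$ of vertices such that, for every vertex $v$,
\begin{equation}\label{eq:fixed}
v\in U\iff
\begin{array}{l}\text{some closure contains all gates of $v$, and}\\
\text{contains $p_{f^+}$ for every arc $f=(u,v)$ with $u\in U$.}\end{array}
\end{equation}
\end{lemma}
\begin{proof}
The states $(C,N_C)$ are never blocked, and by (ii) their matchings cover $F_0$. So a consistent set contains $F_0$. By Lemma~\ref{lem:states}, it then has the form $F(U)=F_0\cup\bigcup_{v\in U}E_v$. The sets $E_v$ are nonempty and disjoint from each other and from $F_0$, so $F(U)$ determines $U$.

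For $f=(u,v)$, the edge $a_fp_{f^+}$ lies in $F(U)$ if and only if $u\in U$. By Lemma~\ref{lem:states}, the union of the matchings of the states not blocked by $F(U)$ is therefore $F(U')$, where $U'$ is the set of vertices satisfying the right side of~\eqref{eq:fixed}. So $F(U)$ is consistent if and only if $U=U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Give one guard to every port school and every gate. Make two guards adjacent unless they guard gates of the same vertex. These guards are proper, and a closure that contains a gate contains no port school. So~\eqref{eq:fixed} says that $U$ is a kernel. Now apply Lemma~\ref{lem:fixed} and Theorem~\ref{thm:closing}.
\end{proof}

\begin{corollary}\label{cor:none}
There is an instance with additive preferences and quotas at most two that has no vNM stable set under any of the four rules. For each rule and each $k\ge2$, there is also an instance with quotas at most two that has exactly $k$ vNM stable sets.
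\end{corollary}
\begin{proof}
The directed triangle has no kernel. Apply Theorem~\ref{thm:kernel} to it under each rule, and take the disjoint union of the resulting instances. In a disjoint union, $\U(K)$ is the product of the corresponding sets of the parts. It is nonempty if $K$ is consistent, so a consistent set restricts to a consistent set of every part. Hence the union has none, under any rule. For the second claim, use the complete digraph on $k$ vertices.
\end{proof}

\section{The Complexity of Existence}

\subsection{Bounded Quotas}

\begin{theorem}\label{thm:sigma}
For each rule and each fixed $q\ge2$, it is $\Sigma_2^p$-complete to decide whether an instance with quotas at most $q$ has a vNM stable set.
\end{theorem}
\begin{proof}
Membership is in Corollary~\ref{cor:upper}. Let $\varphi(X,Y)$ be a 3-CNF formula with at least one clause. It is $\Sigma_2^p$-complete to decide whether some truth assignment to $X$ has no extension that satisfies $\varphi$~\cite{Stockmeyer,Wrathall}.

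Let $D$ have a vertex for each literal $\ell$ on $X$, a vertex for each clause $\kappa$, and four more vertices $r,o_1,o_2,o_3$. Its arcs are
\[
(\ell,\bar\ell),\quad(\ell,r),\quad(r,\kappa),\quad(\kappa,o_1),\quad(o_1,o_2),\quad(o_2,o_3),\quad(o_3,o_1)
\]
for all $\ell$ and $\kappa$. In $J_D$, the gate of port $(r,\kappa)^+$ has one guard for each literal of $\kappa$, \emph{marked} with that literal. Every other gate and every port school has one guard. The guard of $p_{(\ell,r)^+}$ is marked with $\ell$.

Let $Z_r$ consist of the marked guards and the guards of the gates of $r$. Two guards are nonadjacent in exactly two cases: they guard gates of the same vertex $v\ne r$, or they both lie in $Z_r$ and are not marked with complementary literals. These guards are proper, because the port schools guarded from $Z_r$ belong to the literal vertices and not to $r$.

For $v\ne r$, condition~\eqref{eq:fixed} says that $v\in U$ if and only if no in-neighbor of $v$ is in $U$. For the literal vertices, this says that $U$ contains exactly one literal of each variable of $X$, and so defines a truth assignment $\xi$. For $r$, condition~\eqref{eq:fixed} says that $r\in U$ if and only if we can pick one literal from each clause so that the picked literals and those in $U$ contain no complementary pair. Thus $r\in U$ if and only if $\xi$ extends to an assignment satisfying $\varphi$.

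If $r\in U$, then no clause vertex is in $U$, and the conditions for $o_1,o_2,o_3$ cannot be met. If $r\notin U$, then all clause vertices are in $U$, and the conditions are met exactly when $U\cap\{o_1,o_2,o_3\}=\{o_2\}$. So the solutions of~\eqref{eq:fixed} correspond to the assignments $\xi$ with no satisfying extension. Lemma~\ref{lem:fixed} and Theorem~\ref{thm:closing} complete the reduction.
\end{proof}

\subsection{Unbounded Quotas}

A large school has exponentially many classes, and a consistent set can store information about each of them. We use this to prove our last result.

\begin{theorem}\label{thm:nexp}
Under the weak value rule, it is NEXP-complete to decide whether an instance has a vNM stable set.
\end{theorem}

We reduce from \textsc{Succinct 3-SAT}, which is NEXP-complete~\cite{PY,Papa}. Its input is a circuit that maps each index in $\{0,1\}^n$, where $n\ge1$, to a clause of three literals on variables indexed by $\{0,1\}^n$. The question is whether these clauses can be satisfied simultaneously.

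We use nine \emph{registers} $1,\dots,9$. A \emph{record} $\rho$ gives each register one of the instructions ``idle'', ``write $x$'', or ``test $x$'', with $x\in\{0,1\}^n$. Let $\Wr(\rho)$ and $\Te(\rho)$ be the sets of pairs $(p,x)$ such that $\rho$ writes or tests $x$, respectively, in register $p$. The following records are \emph{valid}, where unmentioned registers are idle and $\mathbf 0$ is the zero word.
\begin{itemize}
\item For each variable $x$: write $x$ in $1,2,3$ and test $x$ in $4$.
\item For each variable $x$: write $x$ in $4,5,6$ and test $x$ in $1$.
\item For each clause: write $\mathbf 0$ in $7$ and test $\mathbf 0$ in $8$. In addition, for $i=1,2,3$, test the variable of the $i$-th literal in register $i$ if the literal is positive, and in register $i+3$ if it is negative.
\item Write $\mathbf 0$ in $8$ and test $\mathbf 0$ in $9$.
\item Write $\mathbf 0$ in $9$ and test $\mathbf 0$ in $7$.
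\end{itemize}
A \emph{memory} is a set $X$ of pairs $(p,x)$ such that $X=\bigcup\{\Wr(\rho):\rho\text{ is valid and }\Te(\rho)\cap X=\emptyset\}$.

\begin{lemma}\label{lem:memory}
A memory exists if and only if the clauses are satisfiable.
\end{lemma}
\begin{proof}
The conditions on registers $1$ to $6$ say that each variable $x$ appears either in exactly registers $1,2,3$ or in exactly registers $4,5,6$. We read these cases as $x$ being true and false. The conditions on registers $8$ and $9$ imply that $(8,\mathbf 0)\in X$ if and only if $(7,\mathbf 0)\in X$. The condition on register $7$ says that $(7,\mathbf 0)\in X$ if and only if some clause is false and $(8,\mathbf 0)\notin X$. These conditions are contradictory if some clause is false. Otherwise they are met by including only $(9,\mathbf 0)$ from the last three registers.
\end{proof}

\noindent\textbf{Records as exact covers.} Call the triples $(p,i,\beta)$, with $p$ a register, $1\le i\le n$, and $\beta\in\{0,1\}$, the \emph{signals} of $p$. Put $S_{p,x}=\{(p,i,x_i):1\le i\le n\}$. We encode a record by two Boolean variables $\mathrm{up}_s,\mathrm{dn}_s$ for each signal $s$. Their values are $(0,0)$ if $s\in S_{p,x}$ with $(p,x)$ written, $(0,1)$ if $s\in S_{p,x}$ with $(p,x)$ tested, and $(1,0)$ otherwise. Validity can be checked by a circuit of polynomial size that receives a clause index as an extra input. So we can construct a 3-CNF formula $\psi$, on these and auxiliary variables, whose satisfying assignments project exactly onto the encodings of valid records.

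Let $R$ consist of the following \emph{elements}: the variables $y$ of $\psi$, its clauses $\kappa$, the triples $(\kappa,y,\beta)$ with $y$ occurring in $\kappa$ and $\beta\in\{0,1\}$, and the signals. Let $\O$ consist of the following \emph{options}, each with a set $R_o\subseteq R$ and a size $n_o$.
\begin{itemize}
\item An option $o(y,\beta)$ for each variable $y$ and value $\beta$. Its set contains $y$ and all triples $(\kappa,y,1-\beta)$. If $\beta=1$ and $y$ is $\mathrm{up}_s$ or $\mathrm{dn}_s$, it also contains $s$.
\item An option $o(\kappa,\tau)$ for each clause $\kappa$ and each assignment $\tau$ to its variables that satisfies it. Its set contains $\kappa$ and the triples $(\kappa,y,\tau(y))$.
\item An option $p$ for each register. Its set contains the $2n$ signals of $p$.
\end{itemize}
Options of the first two kinds are \emph{ordinary} and have $n_o=|R_o|$. Registers have $n_p=n$. A \emph{cover} chooses some \emph{active} options, and $n_o$ elements of $R_o$ for each of them, so that the chosen sets partition $R$.

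A cover activates exactly one option $o(y,\beta)$ for each $y$, and exactly one option $o(\kappa,\tau)$ for each $\kappa$. The triples force each $\tau$ to agree with the chosen values, so these values satisfy $\psi$ and encode a valid record. The signals left for register $p$ form $S_{p,x}$ if the record writes $x$ in $p$, and otherwise there are none. Conversely, each satisfying assignment of $\psi$ gives exactly one cover in this way. In particular, for two distinct covers, neither set of active options contains the other.

\smallskip\noindent\textbf{The instance.} The schools are the options and two more schools $T$ and $H$. The students are the elements, two students $k_o,r_o$ for each option $o$, and one more student $h$. Their lists are
\[
h:\ H>T,\qquad r_o:\ o>H,\qquad k_o:\ T>H>o\ \ (o\text{ ordinary}),\qquad k_p:\ T>p>H\ \ (p\text{ a register}).
\]
Each element ranks $T$ first, followed by the options whose sets contain it. For a signal $s$ of register $p$, the order is $T>o(\mathrm{up}_s,1)>p>o(\mathrm{dn}_s,1)$. With $L=|R|+|\O|$, the schools are as follows.
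\[
\begin{array}{l|l|l}
\text{school}&\text{quota}&\text{values}\\\hline
T&L&\text{each element}\mapsto1,\quad\text{each }k_o\mapsto1,\quad h\mapsto L+1\\
o&n_o+1&\text{each element of }R_o\mapsto2,\quad k_o\mapsto4,\quad r_o\mapsto2n_o+3\\
H&|\O|&\text{each }k_o\mapsto2,\quad\text{each }r_o\mapsto2n_o+2,\quad h\mapsto2L-1
\end{array}
\]
Let $M_0$ give every student his first choice. It is in the core, and it dominates exactly the assignments in which some school is worse off. Call an assignment \emph{viable} if it differs from $M_0$ and makes no school worse off than $M_0$ does.

\begin{lemma}\label{lem:viable}
The viable assignments correspond bijectively to the covers. In such an assignment, each active option $o$ holds $k_o$ and its chosen elements, and each inactive option $o$ holds only $r_o$. School $T$ holds only $h$, and $H$ holds $r_o$ for each active $o$ and $k_o$ for each inactive $o$.
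\end{lemma}
\begin{proof}
The assignments described are viable. Conversely, let $M$ be viable. If $h$ is at $H$, then $T$ must hold all elements and all $k_o$. Then each $o$ must hold $r_o$, and $M=M_0$. So $h$ is not at $H$.

Call $o$ active if it does not hold $r_o$. To be no worse off, an active option must hold $k_o$ and exactly $n_o$ elements. The pair $k_o,r_o$ therefore contributes at most $2n_o+2$ to $H$ if $o$ is active, and at most $2$ otherwise. The active options hold disjoint sets of elements, so the value of $M(H)$ is an even number that is at most $2|\O|+2|R|=2L$. It must be at least $2L-1$, so all these bounds are tight. Hence the active options form a cover, and $H$ is as stated. No element and no $k_o$ is left for the inactive options or for $T$, so $T$ must hold $h$.
\end{proof}

For a viable assignment $M$, let $\rho(M)$ be the record of its cover. Every valid record arises in this way.

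\begin{lemma}\label{lem:dom}
Let $M$ and $M'$ be viable. Then $M'$ dominates $M$ if and only if $\Wr(\rho(M'))\cap\Te(\rho(M))\ne\emptyset$.
\end{lemma}
\begin{proof}
We examine the coalitions used by $M'$. School $T$ has the same class in both assignments. If the coalition at $H$ blocks $M$, then no student $r_o$ in $M'(H)$ is at $o$ in $M$. So every option active in $M'$ is active in $M$, which gives $M=M'$, a contradiction. An option that is inactive in $M'$ has its class from $M_0$, and does not block a viable assignment. Let $o$ be ordinary and active in $M'$. Either $o$ has the same class in $M$, or $k_o$ is at $H$ in $M$ and prefers $H$ to $o$. So $o$ does not block.

What remains is a register $p$ with $M'(p)=\{k_p\}\cup S_{p,x}$, where $\rho(M')$ writes $x$ in $p$. If $\rho(M)$ also writes $x$ in $p$, the class is unchanged. If $\rho(M)$ neither writes nor tests $x$ in $p$, then some $s\in S_{p,x}$ is at $o(\mathrm{up}_s,1)$ in $M$, which he prefers to $p$. Finally, suppose that $\rho(M)$ tests $x$ in $p$. Then in $M$, school $p$ holds only $r_p$, student $k_p$ is at $H$, and every $s\in S_{p,x}$ is at $o(\mathrm{dn}_s,1)$. In this case the coalition blocks $M$.
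\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nexp}]
Membership is in Corollary~\ref{cor:upper}, and the instance above has polynomial size. Every vNM stable set has the form $\{M_0\}\cup\V$, where $\V$ consists of viable assignments. For any such $\V$, put $X(\V)=\bigcup_{M\in\V}\Wr(\rho(M))$. By Lemma~\ref{lem:dom}, $\{M_0\}\cup\V$ is a vNM stable set if and only if
\[
\V=\{M\text{ viable}:\Te(\rho(M))\cap X(\V)=\emptyset\}.
\]
In that case $X(\V)$ is a memory. Conversely, for a memory $X$, the set $\V=\{M\text{ viable}:\Te(\rho(M))\cap X=\emptyset\}$ has $X(\V)=X$, and so satisfies this equation. Lemma~\ref{lem:memory} completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

The idea is to give each guard a chain of three rotations, which produces four stable configurations. Domination by coalitions allows a fifth configuration. In it the third rotation has been carried out but the first has not, and the guard is unmatched. For each edge of $\Gamma$, we make the third rotation of one endpoint depend on the first rotation of the other. Then the two endpoints cannot both be unmatched.

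\smallskip\noindent\textbf{The instance.} Order $Z$ linearly. For each guard $z$, create schools $s_z,t_z$ of quota two and schools $c_z,c'_z,d_z$ of quota one. For each edge $f$ of $\Gamma$, create a school $k_f$ of quota one. Form two sequences of schools for each $z$:
\begin{itemize}
\item $P_z$ consists of $c'_z$, followed by the schools $k_{zw}$ with $w>z$;
\item $Q_z$ consists of $c_z$, followed by the schools $k_{wz}$ with $w<z$, followed by $d_z$.
\end{itemize}
Create students $x_z,y_z,x'_z,y'_z,h_z$ for each $z$, and a student $\res(b)$ for each school $b$ in each $P_z$. Write $g_z$ for $\res(b)$, where $b$ is the last school of $P_z$.

Each school $b$ of quota one ranks a \emph{top} student above a \emph{middle} student above a \emph{resident}, except that $d_z$ has no middle student. They are given by the following table, where $z<w$ in the third row.
\[
\begin{array}{l|lll}
b&\topp(b)&\midd(b)&\res(b)\\\hline
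c_z&y_z&x_z&z\\
c'_z&y'_z&x'_z&\res(c'_z)\\
k_{zw}&\midd(\text{predecessor of $b$ in }Q_w)&\res(\text{predecessor of $b$ in }P_z)&\res(k_{zw})\\
d_z&\midd(\text{predecessor of $b$ in }Q_z)&\text{none}&h_z
\end{array}
\]
School $s_z$ gives values $8,4,2,1$ to $h_z,x'_z,y_z,x_z$. School $t_z$ gives values $8,4,2,1$ to $z,g_z,y'_z,x'_z$. The students' lists are
\[
\begin{array}{ll@{\qquad\quad}ll}
x_z:&s_z>c_z>\text{successor of $c_z$ in }Q_z& x'_z:&t_z>c'_z>s_z\\
y_z:&s_z>c_z& y'_z:&t_z>c'_z\\
h_z:&d_z>s_z& g_z:&\text{last school of }P_z>t_z\\
z:&c_z>t_z
\end{array}
\]
If $b\in P_z$ has successor $k_{zw}$ in $P_z$, then the list of $\res(b)$ is $b>k_{zw}>{}$successor of $k_{zw}$ in $Q_w$. Below we drop the subscript $z$ when it is clear.

\smallskip\noindent\textbf{The stable set.} Consider a labeling $\lambda:Z\to\{0,1,2,3,*\}$. Say that $P_z$ is \emph{on} if $\lambda(z)\in\{1,2,3\}$, and that $Q_z$ is \emph{on} if $\lambda(z)\in\{3,*\}$. Otherwise they are \emph{off}. Call $\lambda$ \emph{admissible} if, for every edge $zw$ with $z<w$, $P_z$ is on whenever $Q_w$ is on. For such $\lambda$, define $W_\lambda$ by the following table.
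\[
\begin{array}{c|ccccc}
\lambda(z)&s&t&c&c'&d\\\hline
0&\{x,y\}&\{x',y'\}&z&\res(c')&h\\
1&\{x,y\}&\{y',g\}&z&x'&h\\
2&\{y,x'\}&\{g,z\}&x&y'&h\\
3&\{x',h\}&\{g,z\}&y&y'&\topp(d)\\
{*}&\{h\}&\{x',y'\}&y&\res(c')&\topp(d)
\end{array}
\]
For $z<w$, school $k_{zw}$ holds its top student if $Q_w$ is on. It holds its middle student if $P_z$ is on and $Q_w$ is off, and its resident if $P_z$ is off.

This is an assignment. Indeed, let $b\in P_z$ have successor $k_{zw}$. Then $\res(b)$ is at his first school if $P_z$ is off, at his second if $P_z$ is on and $Q_w$ is off, and at his third if $Q_w$ is on. By admissibility, exactly one of these cases holds. The table accounts for the other students. The only unmatched students are the guards labeled $*$.

By admissibility, the guards labeled $*$ form an independent set. Every independent set arises, as we see by giving label $1$ to the other guards. Let $\W$ be the set of all $W_\lambda$. We verify the hypotheses of Lemma~\ref{lem:unique}.

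\begin{lemma}\label{lem:internal}
Under each weak rule, $\W$ is internally stable, and $W_\lambda$ is in the core if $\lambda$ does not use the label $*$.
\end{lemma}
\begin{proof}
It suffices to consider the weak value rule. Let $b$ have quota one. In $W_\lambda$, the resident of $b$ is placed below $b$ on his list, or is unmatched, only if $b$ holds its middle or top student. The middle student is placed below $b$ only if $b$ holds its top student. The top student is never placed below $b$. So no edge at $b$ blocks.

If $\lambda(z)\ne *$, the table shows that each of $s$ and $t$ holds the two best students among those who weakly prefer it to their school. So no coalition blocks at $s$ or $t$.

Let $\lambda(z)=*$. The students who weakly prefer $s$ are $x,y,h$, so only $\{h,x\}$ and $\{h,y\}$ can block at $s$. The students who weakly prefer $t$ are $x',y',z$, so a blocking class at $t$ contains $z$ but not $g$. No member of $\W$ uses any of these coalitions.
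\end{proof}

The four constant labelings $0,1,2,3$ are admissible, and give assignments in the core. The set $K_0$ of coalitions they use consists of all edges at schools of quota one, the classes $\{x,y\},\{y,x'\},\{x',h\}$ at each $s$, and the classes $\{x',y'\},\{y',g\},\{g,z\}$ at each $t$.

\begin{lemma}\label{lem:external}
Under each weak rule, every assignment $W$ not blocked by $K_0$ belongs to $\W$.
\end{lemma}
\begin{proof}
It suffices to consider the weak choice rule. We use two consequences of the hypothesis.
\begin{enumerate}
\item[(R1)] If a student prefers a school $b$ of quota one to his assignment, then $b$ holds a student it ranks higher.
\item[(R2)] Let $(b,S)\in K_0$ with $|S|=2$. If both students of $S$ weakly prefer $b$ to their assignment, and $b$ holds no student ranked above both, then $W(b)=S$.
\end{enumerate}
Property (R2) holds because the two students of $S$ are consecutive in the ranking of $b$. Say that a student has \emph{left} if he is not at his first choice.

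\smallskip\noindent\emph{Step 1: the sequences $P_z$.} Each $b\in P_z$ is the second choice of $\midd(b)$. So if $\midd(b)$ has left, then by (R1) $b$ holds its middle or top student, and $\res(b)$ has left. This gives a chain of implications along $P_z$, from ``$x'$ has left'' to ``$g$ has left''. Conversely, suppose that $g$ has left. By (R2),
\begin{equation}\label{eq:t}
W(t)=\{y',g\}\ \text{ if $z$ is at $c$},\qquad W(t)=\{g,z\}\ \text{ otherwise.}
\end{equation}
In both cases $x'$ has left. So either $x'$ and all residents of $P_z$ have left, or none of them has. Say that $P_z$ is on in the first case.

\smallskip\noindent\emph{Step 2: the sequences $Q_z$.} If $h$ has left, then $d$ holds its top student by (R1). Suppose that a school of $Q_z$ other than $c$ holds its top student. This student is the middle student of the preceding school and prefers that school. By (R1), the preceding school also holds its top student. This gives a chain of implications backwards along $Q_z$, ending with ``$c$ holds $y$'', which implies that $y$ has left.

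Conversely, suppose that $h$ is at $d$. If $x'$ weakly prefers $s$ to his assignment, then (R2) gives $W(s)=\{y,x'\}$. Otherwise $x'$ is not at $s$, and (R2) gives $W(s)=\{x,y\}$. In both cases $y$ has not left. So there are two possibilities. Either $h$ and $y$ have left and every school of $Q_z$ holds its top student, or $h$ is at $d$, $y$ is at $s$, and no school of $Q_z$ holds its top student. Say that $Q_z$ is on in the first case.

\smallskip\noindent\emph{Step 3: the schools $k_{zw}$, with $z<w$.} If $Q_w$ is on, then $k_{zw}$ holds its top student, and its middle student is at the next school of $Q_w$. That student is a resident of $P_z$ who has left, so $P_z$ is on. If $Q_w$ is off and $P_z$ is on, then $k_{zw}$ holds its middle student by (R1). If $P_z$ is off, it holds its resident.

\smallskip\noindent\emph{Step 4: the remaining schools.} Suppose first that $P_z$ is off. Then $x'$ is at $t$ and $c'$ holds its resident. By (R1), $y'$ is at $t$.
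\begin{itemize}
\item If $Q_z$ is off, then Step 2 gives $W(s)=\{x,y\}$, and (R1) puts $z$ at $c$. This is row $0$ of the table.
\item If $Q_z$ is on, then $x$ and $y$ are at schools of $Q_z$, so $W(s)\subseteq\{h\}$. By (R2) applied to $\{x,y\}$, the set $W(s)$ is not empty. This is row $*$.
\end{itemize}
Now suppose that $P_z$ is on, so that~\eqref{eq:t} holds.
\begin{itemize}
\item If $z$ is at $c$, then $Q_z$ is off. By (R1), $x$ and $y$ are at $s$, and $c'$ holds $x'$. This is row $1$.
\item If $z$ is not at $c$, then $y'$ has left, and (R1) puts him at $c'$. Hence $x'$ weakly prefers $s$ to his assignment. If $Q_z$ is off, then Step 2 gives $W(s)=\{y,x'\}$, and $c$ holds $x$ by (R1). This is row $2$. If $Q_z$ is on, then (R2) gives $W(s)=\{x',h\}$. This is row $3$.
\end{itemize}
The rows define a labeling $\lambda$. By Step 3, it is admissible and $W=W_\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
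By Lemmas~\ref{lem:internal}, \ref{lem:external}, and~\ref{lem:unique}, $\W$ is the unique vNM stable set of the instance. We have seen that its members leave exactly the independent sets of $\Gamma$ unmatched. The instance has quotas at most two and size linear in that of $\Gamma$.
\end{proof}

\end{document}
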